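# Locked polynomial knots of every knot type

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every knot type $K$, the unknot included, and every large $d$ divisible by 4, we construct at least $d^{\mu d}$ polynomial knots of degree $d$ and type $K$, no two of which can be joined by a path of polynomial knots of degree $d$. The constant $\mu>0$ is absolute, and the bound is optimal apart from its value. This answers a question of Durfee and O'Shea. The proof rests on a rigidity property of curves whose first coordinate is a Chebyshev polynomial.

**Keywords:** polynomial knots, path equivalence, locked unknots, Chebyshev polynomials

## 1 Introduction

A polynomial knot is an injective polynomial map $\gamma:\mathbb R\to\mathbb R^3$ whose derivative never vanishes. Those of degree exactly $d$ form a semi-algebraic set $\mathcal K_d\subset\mathbb R^{3d+3}$. Two knots are *path equivalent* if they lie in the same component of $\mathcal K_d$. We ask how many components can share one knot type.

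Every knot type has a polynomial representative [Sh], and the topology of these spaces was first studied by Vassiliev [Va]. Durfee and O'Shea [DO, §4] showed that path equivalent knots have the same type. They asked whether the converse holds, expecting a negative answer but knowing no example. Mishra and Raundal [MR] considered the smaller space where the coordinates have degrees exactly $(d-2,d-1,d)$. There the signs of the leading coefficients separate components, but these signs are not invariants in $\mathcal K_d$. For polygons, related phenomena were found by Calvo [Ca] and, with fixed edge lengths, by Cantarella and Johnston [CJ].

We show that the converse fails for every knot type.

**Theorem 1.** *There is an absolute constant $\mu>0$ with the following property. For every knot type $K$ and every sufficiently large $d$ divisible by 4, there are at least $d^{\mu d}$ polynomial knots of degree $d$ and type $K$, no two of which are path equivalent.*

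In particular, the polynomial unknots of such a degree form a disconnected space. The whole of $\mathcal K_d$ has only $d^{O(d)}$ components (Section 7).

Our knots bound thin bands along a curve $\Gamma$ that nearly touches itself in many places. These near-contacts prevent $\Gamma$ from moving, and two piercings of the band prevent its tip from retracting. Locking by near-contacts and infinitesimal rigidity is an idea from the theory of linkages [CDR]. Taking a Chebyshev polynomial as first coordinate, and fixing the crossings by interpolating the height, is as in Koseleff and Pecker [KP].

Section 2 introduces a distance from a curve to the doubled curve $\Gamma$. We construct $\Gamma$ in Section 3. In Section 4 we construct the knots and deduce Theorem 1 from a rigidity theorem. The linear problem behind that theorem is solved in Section 5, and the theorem is proved in Section 6.

## 2 Some properties of doubled Chebyshev curves

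Throughout, $m$ is even, $d=2m$ and $T_m(\cos\theta)=\cos m\theta$. Points of $\mathbb R^3$ are written $(x,w)$ with $w=(y,z)$. We put
$$u=\cos\theta,\qquad \theta=5\varphi/m,\qquad x=T_m(u)=\cos5\varphi .$$
A prime denotes $d/d\varphi$ and a dot denotes $d/dx$. Constants $C$ may depend on $K$ but not on $m$, and $o(1)$ refers to $m\to\infty$.

Let $\Gamma(u)=(T_m(u),w_0(u))$ be a real curve of degree $m$ such that
$$|w_0|\le C\ \text{ on }[-1,1],\qquad |w_0'|\ge 1/C\ \text{ at }\varphi=j\pi/5,\quad 0<j<m. \tag{1}$$
Bernstein's inequality gives $|w_0|\le C\max(1,|T_m|)$ on $\mathbb C$. Near a critical point of $T_m$ with value $\varepsilon=\pm1$ we can therefore write
$$w_0=A_0(x)+\sqrt{x-\varepsilon}\,B_0(x),$$
where $A_0,B_0$ are bounded and holomorphic for $|x-\varepsilon|<1$. By (1) we can fix $r_0\le1/4$, independent of $m$, such that $|B_0|\ge1/C$ on $D_\varepsilon=\{|x-\varepsilon|\le r_0\}$. Let $D=D_1\cup D_{-1}$.

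**Definition 2.** A real curve $\gamma(t)=(x(t),w(t))$ of degree $2m$ is *admissible* if:

- $x(t)$ has degree $2m$, a positive leading coefficient and $2m-1$ distinct real critical points;
- for $0<j<m$, the $j$-th critical value from either end is at distance less than $r_0/2$ from $(-1)^j$;
- the central critical value $v$ satisfies $v>3$.

This is an open condition. For an admissible curve, define $c<-1$ by $T_m(c)=v$.

**Lemma 3.** *There is a conformal isomorphism $s(t)$ from $\{x(t)\notin D\}$ onto $\{T_m(s^2+c)\notin D\}$ such that $x(t)=T_m(s(t)^2+c)$ and which preserves the order of the $2m$ real points over $x=0$.*

*Proof.* Both polynomials define coverings of degree $2m$ of $\mathbb C\setminus(D\cup\{v\})$. The fibre over $0$ has one point in each interval of monotonicity. All critical points are real, so a loop around $D_\varepsilon$ exchanges the two intervals adjacent to each critical point with value in $D_\varepsilon$. A loop around $v$ passing above $D_1$ exchanges the two central intervals. The monodromies agree, and the resulting isomorphism extends over $v$. ∎

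We put
$$F(t)=w(t)-w_0\big(s(t)^2+c\big),\qquad \Lambda(\gamma)=\sup\{|F(t)| : t\in\mathbb C,\ |x(t)|\le2,\ x(t)\notin D\}.$$
Thus $F$ compares corresponding branches of $\gamma$ and $\Gamma$ at equal values of $x$. The function $\Lambda$ is continuous on admissible curves.

Since $\deg w\le\deg x$, the quotient $F/x$ is bounded at infinity. The maximum principle on $\{|x|>2\}$ gives
$$|F|\le\Lambda(\gamma)\max(1,|x|/2)\qquad(x\notin D). \tag{2}$$
This is where the bound on the degree enters. If $\Lambda(\gamma)\le1$, it also follows that $|w|\le C\max(1,|x|)$ on $\mathbb C$.

The two *sheets* $s=\pm\sqrt{u-c}$ give two functions $F_\pm(\varphi)$. Outside the preimage of $D$, they are holomorphic on the strip $0<\operatorname{Re}\varphi<m\pi/5$ and on $\{|\cos5\varphi|<3\}$.

**Lemma 4.** *Let $\Lambda(\gamma)\le\eta$, where $\eta\to0$. Then the non-central critical values of $x$ are $\pm1+O(\eta)$. At any fixed positive distance from $x=\pm1$, the function $F$ continues analytically and is $O(\eta\max(1,|x|))$. At such a distance, near $\varphi=j\pi/5$ with $0<j<m$, the function $x'F_\pm/\eta$ differs by $O(\eta)$ from a bounded function holomorphic in a full neighbourhood of $j\pi/5$.*

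*Proof.* Near a critical point with value $v_j\in D_\varepsilon$, write $w=A(x)+\sqrt{x-v_j}\,B(x)$, with $A,B$ holomorphic on $D_\varepsilon$. For a suitable sign of $B$,
$$F=(A-A_0)+\sqrt{x-\varepsilon}\,\Big[\Big(1+\frac{\varepsilon-v_j}{x-\varepsilon}\Big)^{1/2}B-B_0\Big].$$
Taking both signs of the square root, we see that $A-A_0$ and the bracket are $O(\eta)$ on $\partial D_\varepsilon$. Hence, coordinate by coordinate,
$$(x-v_j)B^2-(x-\varepsilon)B_0^2=O(\eta)$$
on $\partial D_\varepsilon$, and so on $D_\varepsilon$. At $x=v_j$ this gives $v_j-\varepsilon=O(\eta)$. It follows that $A-A_0$ and $B-B_0$ are $O(\eta)$ on $D_\varepsilon$. Away from $\varepsilon$ we get
$$F=(A-A_0)+\sqrt{x-\varepsilon}\,(B-B_0)+\frac{(\varepsilon-v_j)B_0}{2\sqrt{x-\varepsilon}}+O(\eta^2).$$
Both $\sqrt{x-\varepsilon}$ and $x'$ are local coordinates at $j\pi/5$, which proves the assertions there. On the four unramified branches over $D_1$, the maximum principle applies directly. ∎

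The next lemma expresses that two arcs cannot pass through each other.

**Lemma 5.** *Let $\delta_\lambda(x)$, $0\le\lambda\le1$, be a continuous family of nowhere vanishing maps to $\mathbb R^2$, bounded in $C^2$ on a fixed interval around $x_0$. Let $(e,\nu)$ be orthonormal, and suppose that at $x_0$*
$$|\delta_\lambda|\le C\kappa,\qquad|\nu\cdot\dot\delta_\lambda|\le C\kappa,\qquad e\cdot\dot\delta_\lambda\ge1/C .$$
*There is $C'$ such that, for small $\kappa$, the inequality $\nu\cdot\delta_0(x_0)>C'\kappa^2$ implies $\nu\cdot\delta_1(x_0)>-C'\kappa^2$.*

*Proof.* The function $e\cdot\delta_\lambda$ has a unique zero $x_\lambda=x_0+O(\kappa)$ near $x_0$. The number $\nu\cdot\delta_\lambda(x_\lambda)=\nu\cdot\delta_\lambda(x_0)+O(\kappa^2)$ is continuous in $\lambda$ and never vanishes. ∎

## 3 Construction of the model curves

Let $E$ be the space of pairs of real trigonometric polynomials in $\varphi$ of degree at most 4, with the $L^2$ norm. Each $a\in E$ defines a *loop* $(\cos5\varphi,a(\varphi))$.

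Let $N$ be an even integer nearest to $m/5$. The number $\alpha=(N-m/5)\pi/2$ takes finitely many values. Put $a_0=(\cos(\varphi+\alpha),\sin(\varphi+\alpha))$; its loop is not planar. Fix a solid ellipsoid $\mathcal P\subset E$, centred at $a_0$, such that:

- its interior $\mathcal P^\circ$ contains $a_0+w$ for all constants $|w|\le3$;
- $|a'-a_0'|\le1/2$ for all $a\in\mathcal P$.

The set
$$\Omega=\{(\cos5\varphi,a(\varphi)) : a\in\mathcal P^\circ,\ \sin5\varphi\ne0\}$$
is open and contains $(-1,1)\times\{|w|\le2\}$.

Every loop of $\mathcal P$ meets $\Omega$. Indeed, if $a(\varphi)$ is not the value at $\varphi$ of an element of $\mathcal P^\circ$, then some functional $b\mapsto\nu\cdot b(\varphi)$ supports $\mathcal P$ at $a$. The supporting hyperplane is unique, so this happens for at most one $\varphi$ modulo $2\pi$.

Take a diagram of $K$ in bridge position, with all maxima of $x$ equal to $1$ and all minima equal to $-1$. Cut it open at a maximum and prolong one end to $x=+\infty$. We obtain an immersed plane half-line $\mathcal D$ with crossing data. It gives back $K$ when its free end is joined to infinity by an overpass.

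**Proposition 6.** *There is an absolute $\mu>0$ such that, for large even $m$, there is a family of at least $d^{\mu d}$ curves $\Gamma$ satisfying (1) and the following properties, all uniformly in the family.*

*(a) For every $a\in\mathcal P$ there is an integer $k(a)=m/20+o(m)$ such that $w_0(\varphi+2\pi k(a))=a(\varphi)+o(1)$ in $C^1[-4\pi,4\pi]$, uniformly in $a$.*

*(b) If $w_\infty$ is a limit of translates $w_0(\varphi+2\pi k_m)$, with $k_m\in\mathbb Z$ and $0\le k_m\le m/10$, then the curve $(\cos5\varphi,w_\infty(\varphi))$ meets $\Omega$.*

*(c) The $(x,y)$-projection of $\Gamma$ is an immersion. On a half-line $[u_K,\infty)$, with $|u_K|<1$, it is the diagram $\mathcal D$. For $u\ge1$ and $x=T_m(u)\le9$,*
$$y(u)-y(-u)=(x-5)(x-7)+o(1)\quad\text{in }C^1 .$$
*The double points of $\Gamma$ correspond exactly to the crossings of $\mathcal D$ and to the two zeros $x_1<x_2$ of this function.*

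*(d) There are marked pairs of branches over a fixed interval around $x=0$, indexed in the same way for all curves of the family. For each pair, the difference of the $y$-coordinates has derivative at least $1/C$ in absolute value and vanishes at some $x=o(1)$. The signs of the differences of the $z$-coordinates at these points determine $\Gamma$ within the family.*

*Proof.* We take for $w_0$ a small perturbation of a sum $w_1+w_2+w_3$. If $G(\varphi)$ is even, integrable and has spectrum in $[-5,5]$, then its *periodization* $\sum_{j}G(\varphi+2\pi jm/5)$ is a polynomial in $u$ of degree at most $m$.

— *The base curve.* Let $S(\theta)$ be the Fejér mean of order $N$ of $\operatorname{sign}\sin\theta$. It is odd, $|S|\le1$, and $S(\pi-\theta)=S(\theta)$. For $0\le\theta\le\pi/2$, the value $S(\theta)$ is the mass of the Fejér kernel on $[-\theta,\theta]$ minus its mass on $[\pi-\theta,\pi+\theta]$. So $S$ has a positive absolute lower bound on $[\pi/m,\pi-\pi/m]$, and $S\to1$ locally uniformly on $(0,\pi)$. Put
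$$w_1=(\cos N\theta,\ S(\theta)\sin N\theta).$$
Then $|w_1|\le\sqrt2$. Since $S'$ is bounded, $|w_1'|\ge c_0$ for $\pi/m\le\theta\le\pi-\pi/m$, with $c_0>0$ absolute. Near $\theta=\pi/2$ we have $w_1=a_0+O(|\theta-\pi/2|)+o(1)$ in $C^1$.

— *The loops and the marks.* The function $\Phi(\varphi)=\big(\sin(\varphi/2)/(\varphi/2)\big)^2$ has spectrum $[-1,1]$. It vanishes doubly on $2\pi\mathbb Z\setminus\{0\}$, and its translates by $2\pi\mathbb Z$ have sum 1. Let $n=\lfloor\sqrt m\rfloor$ and $\varphi_i=\pi/10+2\pi(\lfloor m/20\rfloor+i)$, so that $x(\varphi_i)=0$. For a small absolute $\sigma>0$ put
$$H(\varphi)=\sum_{0\le i\le\sigma m}\Phi(\varphi-\varphi_i)\,p_i(\varphi),\qquad p_i\in E .$$
Let $w_2$ be the periodization of $H(\varphi)+H(-\varphi)$. For bounded $p_i$ we have $w_2=H+O(1/m)$ in $C^1[0,m\pi/5]$, and $H$ has the same 1-jet as $p_i$ at $\varphi_i$.

Fix a continuous surjection $p:[0,1]\to\mathcal P-a_0$ with $p(0)=p(1)=0$. Let $p_i=p(i/n)$ for $i\le n$, and $p_i=0$ for $n<i\le2n$.

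For $i>2n$, choose $p_i$ of norm $O(\sigma)$ such that $w_1+p_i$ has at $\varphi_i$ the value $a_0(\pi/10)+(0,h_i)$ and the derivative
$$a_0'(\pi/10)\ \text{ if }i\le3n,\qquad a_0'(\pi/10)+(\sigma,0)\ \text{ if }i>3n .$$
Here $h_{2n+j}=2jm^{-3/4}$ for $1\le j\le n$. Each $h_i$ with $i>3n$ is chosen freely among the $n$ numbers $(2j-1)m^{-3/4}$. This gives at least $d^{\sigma d/5}$ choices. We take $\sigma$ so small that the terms $i>2n$ contribute at most $\min(c_0,1)/10$ in $C^1$.

The marked pairs are the branches through $\varphi_i$ and $\varphi_j$, with $2n<i\le3n<j$. Their $y$-coordinates agree at a point $x=O(1/m)$, where their $z$-coordinates differ by $h_j-h_i+O(1/m)$. These signs determine all the $h_j$, which gives (d). Uniform continuity of $p$ gives (a).

— *The ends.* Parametrize the part $x\le1$ of $\mathcal D$ as $(\cos5\varphi,y_K(\varphi))$, $0\le\varphi\le\varphi_K$. After adding a function of $x$ to $y$, we may assume that $y_K-\cos\varphi=(x-5)(x-7)$ near $\varphi=0$. The left side for real $\varphi$, and the right side for imaginary $\varphi$ with $x\le10$, then define one smooth function of $\varphi^2$ on a compact interval.

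Let $\chi$ be an even Schwartz function with spectrum in $[-1,1]$, positive on $\mathbb R$ and on $i\mathbb R$. By the Weierstrass theorem, we can approximate the above function in $C^1$ by $\chi(\varphi)P(\varphi^2)$, with $P$ a polynomial. We fix an approximation close enough to preserve the diagram $\mathcal D$. In (c), the term $o(1)$ is to be read as including this error, which is fixed and as small as we please; this is all that is used below.

After a generic small change of the two lowest coefficients of $P$, the derivative of $\cos\varphi+\chi(\varphi)P(\varphi^2)$ vanishes at no point $j\pi/5$, $j\ge1$.

Let $w_3$ be the periodization of $\chi(\varphi)\big(P(\varphi^2),\tilde P(\varphi^2)\big)$. Since $\cos N\theta$ is even in $u$, the projection of $w_1+w_2+w_3$ has the crossings required in (c), and their parameters converge as $m\to\infty$. We choose $\tilde P$ so that the two $z$-coordinates agree at each of these crossings. This is a linear system of fixed size, whose limit is solvable by Lagrange interpolation for every right side. So $\tilde P$ can be taken with bounded degree and bounded coefficients.

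The term $w_3$ decays rapidly away from $\varphi=0$, so (a) and (d) persist.

— *Verification of (1) and (b).* Near the points $\varphi_0,\dots,\varphi_n$, our curve is $o(1)$-close to loops of $\mathcal P$. These satisfy $|a'|\ge1/2$ and meet $\Omega$. Elsewhere, outside a fixed neighbourhood of $\varphi=0$, it is a small perturbation of $w_1$. There $|w_0|\le2$, and $|w_0'|\ge c_0/2$ at the points $j\pi/5$, $0<j<m$. At the finitely many remaining points $j\pi/5$, the derivative $y'$ has a nonzero limit.

— *General position.* Let $\Pi(u)$ have as its zeros the parameters of the prescribed double points. Add $\Pi(u)(\xi_0+\xi_1u)$, with $\xi_0,\xi_1\in\mathbb R^2$ generic and very small. The pairs $u\ne\tilde u$ with $T_m(u)=T_m(\tilde u)$ form a curve. Unless $\Pi(u)=\Pi(\tilde u)=0$, the equation $w_0(u)=w_0(\tilde u)$ imposes two independent conditions on $(\xi_0,\xi_1)$. So no other double point survives. In the same way, $dy/du\ne0$ at the critical points of $T_m$. ∎

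## 4 Construction of the locked knots

Let $\Gamma$ be one of these curves. Choose $\eta=\eta_m\to0$ such that the errors in (a) are at most $\eta^2$, and put $\kappa=\eta^{9/10}$.

Define $c<-1$ by $T_m(c)=9$. At the points $t=\pm\sqrt{u-c}$, where $u$ is a parameter of a double point of $\Gamma$, we prescribe values $f(t)$ as follows:

- if $u<-1$, then $f(t)=2\operatorname{sign}t$;
- if $u>1$, then $f(t)=\operatorname{sign}t$;
- at a crossing of $\mathcal D$, $f(t)=t$ if $t>0$;
- at a crossing of $\mathcal D$ with $t<0$, $f(t)=-1$ for an overpass and $f(t)=-2$ for an underpass.

In every case $f(|t|)>f(-|t|)$. These values are therefore taken by a polynomial $f=f_0(t^2)+tf_1(t^2)$ of bounded degree with $f_1>0$ on $\mathbb R$. For small $\tau>0$ put
$$\gamma_0(t)=\Gamma(t^2+c)+\tau\,(0,0,f(t)).$$
This curve is admissible. We take $\tau$ so small that $\Lambda(\gamma_0)\le\eta^2$, and that the signs (d) of its half $t>0$ are those of $\Gamma$.

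**Proposition 7.** *For small $\tau$, the curve $\gamma_0$ is a polynomial knot of degree $d$ and type $K$.*

*Proof.* The vertical segments $[\gamma_0(-t),\gamma_0(t)]$ form a thin immersed band with tip $\gamma_0(0)$. By (c), it is embedded except at the double points of $\Gamma$. There the four edges have distinct heights, so $\gamma_0$ is a knot.

— Over $1\le x\le9$ the band consists of two vertical strips. Their projections bound a bigon with vertices over $x_1$ and $x_2$. At both vertices, the strip $u>1$ passes strictly between the edges of the strip $u<-1$. Adjust its heights over $(x_1,x_2)$ so that they stay between those of the other strip. Then push it horizontally across the bigon. The edges never meet, and the two strips become disjoint.

— We can now retract the tip along the band as far as $u=u_K$. The remaining knot runs twice along $\mathcal D$. The half $t<0$ has the crossings of $\mathcal D$. The half $t>0$ lies above it and has monotone heights at its crossings, so it is an overpass. With $\mathcal D$ suitably oriented, the type is $K$. ∎

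Let $\mathcal W$ be the path component of $\gamma_0$ in the set of admissible knots with $\Lambda<\kappa$.

**Lemma 8.** *For large $m$, the central critical value satisfies $v>6$ on $\mathcal W$.*

*Proof.* Identify $\mathbb R^2$ with $\mathbb C$. Let $w_\pm(x)$ be the two central branches of a knot of $\mathcal W$, and let $w_*(x)$ be its rightmost branch. As long as $v\ge6$, consider
$$R(x)=\frac{w_*(x)-w_+(x)}{w_*(x)-w_-(x)}\in\mathbb C^*,\qquad 11/2\le x\le\min(v,8).$$
We have $R(v)=1$ if $v\le8$. By (2) and (c), $R=1+o(1)$ on $[11/2,6]$ and at $x=8$. So $R$ has a winding number, which is constant under deformation and vanishes if $v=6$.

For $\gamma_0$, the function $R$ is real only at $x_2$, where it crosses the negative axis. Its winding number is $\pm1$, so $v$ cannot reach 6. ∎

The following theorem is proved in Section 6. We write $\mathrm{Aff}^+$ for the group of orientation-preserving affine maps of $\mathbb R^3$.

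**Theorem 9.** *Let $m$ be large. If $\gamma\in\mathcal W$ and $\Lambda(\gamma)\le\eta$, there is $L\in\mathrm{Aff}^+$ such that $L\gamma\in\mathcal W$ and $\Lambda(L\gamma)\le\eta/2$.*

**Corollary 10.** *For large $m$, the component of $\gamma_0$ in $\mathcal K_d$ is contained in*
$$\mathcal U=\{L\gamma : L\in\mathrm{Aff}^+,\ \gamma\in\mathcal W,\ \Lambda(\gamma)<\eta\}.$$

*Proof.* Semi-algebraic sets are locally path connected, so $\mathcal U$ is open in $\mathcal K_d$. We show that it is closed. By (a), every admissible curve with $\Lambda\le\eta$ has the following two properties.

(i) On each sheet there are three consecutive periods where the curve follows the loop $a_0$. On each of them, every linear form has a critical point. Indeed, the loop is closed and not planar, so $0$ is interior to the convex hull of finitely many of its tangent vectors.

(ii) Its image under a non-invertible affine map is never injective. Indeed, three loops of $\mathcal P$ with independent tangents pass through a fixed point of $\Omega$. Along any direction, two of them project to uniformly transversal arcs. The projections of the nearby arcs of the curve must then cross.

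— Let $L_k\gamma_k\in\mathcal U$ tend to $g\in\mathcal K_d$, with $m$ fixed. By Theorem 9 we may assume $\Lambda(\gamma_k)\le\eta/2$. Let $J_k^\pm$ be the parameter intervals of the two middle periods in (i).

Some coordinate of $g$ has degree $d$, so the critical points of that coordinate of $L_k\gamma_k$ are bounded. By (i), the $J_k^\pm$ are bounded. They cannot shrink to a point, for by (i) the derivative of $g$ would vanish there. Since $\gamma_k$ is bounded on $J_k^+$, a subsequence converges to a curve $\gamma$, whose first coordinate $x$ is not constant.

— Between $J_k^\pm$ and the outermost critical point on the same side, the first coordinate of $\gamma_k$ is bounded by 2. Hence all its critical points are bounded, and $x$ has degree $d$. By Lemmas 4 and 8, $\gamma$ is admissible, and $\Lambda(\gamma)\le\eta/2$.

As $\gamma$ is not planar, $L_k$ converges to an affine map $L$ with $g=L\gamma$. By (ii), $L\in\mathrm{Aff}^+$. So $\gamma$ is a knot and a limit of elements of $\mathcal W$. Thus $\gamma\in\mathcal W$ and $g\in\mathcal U$. ∎

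*Proof of Theorem 1.* Let $\tilde\gamma_0$ be built from a curve $\tilde\Gamma$ of the family, and suppose that it is path equivalent to $\gamma_0$. By Corollary 10, there is $L\in\mathrm{Aff}^+$ with $L\tilde\gamma_0\in\mathcal W$ and $\Lambda(L\tilde\gamma_0)<\eta$.

— Let $\ell=\ell_0+\ell_1x+\ell_2\cdot w$ be the first coordinate of $L$. On at least one of the half-lines $t>0$, $t<0$, all critical values of $\ell\circ\tilde\gamma_0$ are $\pm1+o(1)$. By (a), the maximum and minimum of $\ell$ on each loop $a_0+w$, $|w|\le3$, are therefore $\pm1+o(1+|\ell_1|+|\ell_2|)$.

Varying $w$ gives $\ell_2=o(1)$, $|\ell_1|=1+o(1)$ and $\ell_0=o(1)$. The leading coefficient is positive, so $\ell_1=1+o(1)$. Hence $L$ preserves the numbering of the branches over $|x|\le1/2$. Both $\Gamma$ and $\tilde\Gamma$ follow the non-planar loop $a_0$ near $\varphi_0$, so $L=\mathrm{id}+o(1)$.

— The signs (d) are therefore defined and constant when we move $\tilde\gamma_0$ along the segment from $\mathrm{id}$ to $L$. They are also defined and constant on $\mathcal W$. Thus $\tilde\Gamma=\Gamma$. ∎

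**Example 11** ($d=7$). For one particular knot type, chirality already gives two components in low degree. The square knot has bridge number 3, and it has a representative of degree 7 [MR].

For any such representative, the vector coefficients of $t^7,t^6,t^5$ are independent. Otherwise some nonzero linear form would have degree at most 4 on the knot, and the bridge number would be at most 2. The sign of their determinant is therefore constant on the component. A reflection reverses this sign and preserves the knot type.

## 5 Deformations of intersecting loops

We determine the infinitesimal deformations of the family of loops that preserve all intersections. We write $\wedge$ for the determinant in $\mathbb R^2$.

**Proposition 12.** *Let $a\mapsto Q_a$ be a polynomial map from $E$ to pairs of real trigonometric polynomials of degree at most 10, and put $\omega_a=Q_a/x'$. Suppose that*
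$$\big(\omega_a(\varphi)-\omega_b(\psi)\big)\wedge\big(\dot a(\varphi)-\dot b(\psi)\big)=0 \tag{3}$$
*whenever $\cos5\varphi=\cos5\psi\ne\pm1$ and $a(\varphi)=b(\psi)$. Then there is an affine map $V=(\xi,W):\mathbb R^3\to\mathbb R\times\mathbb R^2$ such that*
$$\omega_a=W(x,a)-\xi(x,a)\,\dot a .$$

*Proof.* — Fix $(x,w)$ with $|x|<1$. Loops of every slope $p\in\mathbb R^2$ pass through this point. Choose three of them, with slopes $0,e_1,e_2$. By (3), their values $\omega$ have the form $W-\xi p$, with the same $\xi$ and $W$. For any other loop through the point, $\omega-W+\xi p$ has zero determinant with $p$, $p-e_1$ and $p-e_2$. So it vanishes.

This defines $\xi(x,w)$ and $W(x,w)$. They are polynomial in $w$, since $Q_a$ is polynomial in $a$.

— Let $\xi_j,W_j$ be their homogeneous parts in $w$, with $\xi_{-1}=0$. The expression
$$x'W_j(x,a)-\xi_{j-1}(x,a)\,a'$$
is a trigonometric polynomial of degree at most 10, and this remains true for complex $a$. Take $a=we^{il\varphi}$, with $w\in\mathbb R^2$ and $l=0,3,4$. With $f=x'W_j(x,w)$ and $g=\xi_{j-1}(x,w)w$, we find that $e^{ijl\varphi}(f-ilg)$ has degree at most 10.

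Hence $f$ and $g$ are real trigonometric polynomials with no frequency above $10-3j$. Their frequencies are multiples of 5, $f$ is odd and $g$ is even. We conclude as follows.

- For $j=0$: $W_0$ is affine in $x$.
- For $j=1$: $W_1$ does not depend on $x$, and $\xi_0$ is affine in $x$.
- For $j=2$: $W_2=0$, and $\xi_1$ does not depend on $x$.
- For $j\ge3$: $f=0$ and $g$ is constant. The case $l=4$ then forces $g=0$.

So $V$ is affine. ∎

## 6 Rigidity

We use Whitney's theorem in several variables [Br]. Let $f$ be continuous on a convex body $B$, and suppose that its differences of order $k$ satisfy $|\Delta_q^kf|\le\epsilon$ in $B$ for all $\|q\|\le t_0$. Then $f$ is uniformly within $C(B,k,t_0)\,\epsilon$ of a polynomial of degree less than $k$.

Suppose that Theorem 9 fails for a sequence $m\to\infty$, with curves $\Gamma$ and knots $\gamma$. We pass to subsequences freely, and we may assume that $\alpha$ is constant. Put $r=\eta^{4/3}$ and $\rho=\eta^{5/3}$, so that
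$$\eta^2\ll\kappa^2\ll\rho\ll r\ll\eta .$$

**Lemma 13.** *Fix $x_0\in(-1,1)$. Let $\delta$ be the difference of two branches of $\Gamma$, and let $(e,\nu)$ be orthonormal. Suppose that at $x_0$*
$$|\delta|\le Cr,\qquad\nu\cdot\delta\ge\rho/2,\qquad|\nu\cdot\dot\delta|\le Cr,\qquad e\cdot\dot\delta\ge1/C .$$
*Then the values $F_1,F_2$ of $F$ at $x_0$ on these branches, on any sheets, satisfy $\nu\cdot(F_1-F_2)/\eta\ge-o(1)$.*

*Proof.* Apply Lemma 5 to the corresponding branches along a path in $\mathcal W$ from $\gamma_0$ to $\gamma$. Its hypotheses follow from Lemma 4, Cauchy's estimates and $\Lambda(\gamma_0)\le\eta^2$. We get $\nu\cdot(\delta+F_1-F_2)\ge-C'\kappa^2$. ∎

Choose $k(a)$ in (a) as a Borel function of $a$. Let $\omega_a(\varphi)$ be the mean value of
$$\eta^{-1}F_+\big(\varphi+2\pi k(a+p)\big)$$
over the ball $\|p\|\le r$ of $E$, and put $Q_a=x'\omega_a$. These functions are continuous in $a$. The estimates below are uniform for $a,b$ in compact subsets of $\mathcal P^\circ$, with $\varphi,\psi$ fixed in $[-4\pi,4\pi]\setminus(\pi/5)\mathbb Z$.

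**Lemma 14.** *Along a subsequence, $\omega_a\to W(x,a)-\xi(x,a)\dot a$ for an affine map $V=(\xi,W)$.*

*Proof.* — We first show that (3) holds up to $o(1)$. Since $\omega$ is bounded, we may assume that $\dot a(\varphi)-\dot b(\psi)$ is bounded away from 0. Let $\nu$ be a unit normal to this vector, and put $\tilde p=p(\cdot+\varphi-\psi)$.

Lemma 13 applies to the branches of $\Gamma$ that follow $a+p+\rho\nu$ at $\varphi$ and $b+\tilde p$ at $\psi$. The map $p\mapsto\tilde p$ is an isometry, so averaging gives
$$\nu\cdot\big(\omega_{a+\rho\nu}(\varphi)-\omega_b(\psi)\big)\ge-o(1).$$
Moreover $\omega_{a+\rho\nu}-\omega_a=O(\rho/r)=o(1)$. Replacing $\nu$ by $-\nu$ proves the claim.

— Suppose that $a$ and $b$ have the same 1-jet at $\varphi$. Compare both with $a+q$, for two fixed small $q$ that vanish at $\varphi$ and have independent slopes there. We obtain
$$Q_a(\varphi)=Q_b(\varphi)+o(1),\qquad Q_a(\varphi+2\pi)=Q_a(\varphi)+o(1). \tag{4}$$
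By (2) and Lemma 4, every sequence $Q_{a_m}$ has a subsequence converging, off $(\pi/5)\mathbb Z$, to an entire function that is $O(e^{10|\operatorname{Im}\varphi|})$. By (4) the limit is periodic. It is therefore a trigonometric polynomial of degree at most 10.

Such polynomials form a Chebyshev system of dimension 21. So for any distinct $\psi_0,\dots,\psi_{21}\in(0,\pi/5)$ there are nonzero constants $c_i$ such that
$$\sum_{i=0}^{21}c_i\,Q_a(\psi_i)=o(1). \tag{5}$$

— For small $q\in E$ and $1\le i\le21$, choose $q_i\in E$, linear in $q$, with the 1-jet of $q$ at $\psi_0$ and with zero 1-jet at $\psi_i$. Apply $\Delta_{q_1}\cdots\Delta_{q_{21}}$ to (5) in the variable $a$. By (4), the terms $i\ge1$ become $o(1)$, and what remains is
$$\Delta_q^{21}Q_a(\psi_0)=o(1).$$
By Whitney's theorem, a subsequence of $Q_a(\psi_0)$ converges to a polynomial in $a$, locally uniformly on $\mathcal P^\circ$. The same holds at each $\psi_i$, and these values determine the limiting trigonometric polynomial.

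The limit is thus a polynomial map as in Proposition 12. It satisfies (3) on a nonempty open subset of each linear space $\{a(\varphi)=b(\psi)\}$, hence on the whole space. Proposition 12 applies. ∎

We now pass from these averages to every branch of $\gamma$.

**Lemma 15.** *Uniformly for $|x|\le2$, $x\notin D$, we have $F/\eta=W(x,w_0)-\xi(x,w_0)\dot w_0+o(1)$.*

*Proof.* Take any integers $0\le k_m\le m/10$ and either sheet. Let $w_\infty$ and $f$ be subsequential limits of $w_0(\cdot+2\pi k_m)$ and $F_\pm(\cdot+2\pi k_m)/\eta$. They are holomorphic on the connected set $\{|\cos5\varphi|<3\}\setminus(\pi/5)\mathbb Z$. It suffices to prove that
$$f=W(x,w_\infty)-\xi(x,w_\infty)\,\dot w_\infty . \tag{6}$$
By (b) and the identity theorem, we need only consider real $\varphi$ with $(x,w_\infty(\varphi))\in\Omega$.

Let $b\in\mathcal P^\circ$ be a loop that passes through this point at time $\psi$, with $\dot b(\psi)\ne\dot w_\infty(\varphi)$. Add to $b$ a constant $o(1)$, so that the resulting loop $b_m$ meets the branch of $\Gamma$ exactly at $\varphi+2\pi k_m$. Let $\nu_m\to\nu$ be a unit normal to the difference of their slopes.

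For a large constant $C$, Lemma 13 applies to this branch and to the branches that follow $b_m\pm Cr\nu_m+p$, where $\|p\|\le r$. Averaging over $p$ and using Lemma 14, we get two opposite inequalities. Together they give
$$\nu\cdot\big(f-W+\xi\,\dot b(\psi)\big)=0 .$$
Now $\nu\cdot\dot b(\psi)=\nu\cdot\dot w_\infty(\varphi)$. The slope $\dot b(\psi)$ can vary in an open set, so $\nu$ takes two independent values. This proves (6). ∎

*Proof of Theorem 9.* Let $L_\lambda=\mathrm{id}-\lambda\eta V$, for $0\le\lambda\le1$. The first coordinate of $L_\lambda\gamma$ is $x+O(\eta\max(1,|x|))$. By Lemmas 4 and 8, $L_\lambda\gamma$ is an admissible knot.

Over $|x|\le2$, $x\notin D$, each branch $w_0+F$ of $\gamma$ is carried to the branch
$$w_0+F-\lambda\eta\big(W(x,w_0)-\xi(x,w_0)\dot w_0\big)+O(\eta^2).$$
Hence $\Lambda(L_\lambda\gamma)=O(\eta)<\kappa$ for all $\lambda$, and $L_1\gamma\in\mathcal W$. By Lemma 15, $\Lambda(L_1\gamma)=o(\eta)$. This contradicts the choice of the sequence. ∎

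## 7 Conclusion

Every knot type occupies at least $d^{\mu d}$ components of $\mathcal K_d$ when $d$ is a large multiple of 4. Only the constant $\mu$ can be improved. Indeed, a curve fails to be a knot exactly when $(\gamma(s)-\gamma(t))/(s-t)$ has a real zero. Eliminating $s$ and $t$ describes $\mathcal K_d$ by the signs of $d^{O(1)}$ polynomials of degree $d^{O(1)}$ in $3d+3$ variables. Such a set has $d^{O(d)}$ components [BPR].

The condition $4\mid d$ comes from the construction: the model curve is traversed twice, and its two ends must lie on the same side in order to pierce the band. We expect Theorem 1 to hold for all large $d$, but we have not proved this. Our compactness argument gives no explicit threshold, and the least degree in which the polynomial unknots are disconnected remains to be found.
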